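\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\HS}{\operatorname{HS}}
\newcommand{\hp}{\operatorname{hp}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\mfk}{\mathfrak k}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfb}{\mathfrak b}

\begin{document}
\title{Schubert Varieties and Negative $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjectures of Li and Yong that the tangent cones of Schubert varieties are Cohen--Macaulay and that their $h$-polynomials are nonnegative and upper semicontinuous. They fail over every field, even for Schubert varieties that are local complete intersections. We give formulae for the $h$-polynomials of two infinite families of counterexamples, in which the gap between dimension and depth takes every positive value.
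\end{abstract}
\maketitle

\section*{Introduction}

Much is known about the local rings of Schubert varieties. They are normal and Cohen--Macaulay \cite{Ram85}, they have explicit determinantal equations \cite{Ful92,WY08}, and the Schubert varieties in flag manifolds that are local complete intersections have been classified \cite{UW13}. Their Hilbert functions are less well understood. There are formulae for Grassmannians, for instance by V.~Kodiyalam and K.~N.~Raghavan \cite{KR03}, but the equations of a general Schubert variety at a fixed point are not homogeneous, and one has to pass to the tangent cone.

We study the numerator $H_{v,w}(q)$ of the Hilbert series of the tangent cone of a Schubert variety $X^w$ at a fixed point $e_v$. Guided by an analogy with Kazhdan--Lusztig polynomials, L.~Li and A.~Yong \cite{LY11,LY12} conjectured the following (see in particular \cite[Conjecture 1.1]{LY11}, and also \cite{Yon22}).
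\begin{enumerate}
\item[(A)] The tangent cone is Cohen--Macaulay.
\item[(B)] The coefficients of $H_{v,w}(q)$ are nonnegative.
\item[(C)] These coefficients weakly increase as $e_v$ moves to smaller Schubert strata of $X^w$.
\end{enumerate}
Each of (A) and (C) implies (B). Li and Yong proved all three statements for covexillary Schubert varieties. Statements (A) and (B) also hold whenever the local equations are homogeneous, for example at points indexed by $321$-avoiding permutations (see \cite{Rob23}). We are not aware of an earlier counterexample to any of the three.

Our main result (Theorem \ref{thm:main}) shows that all three are false. Statement (A) fails for flags in $\Bbbk^9$. For flags in $\Bbbk^{10}$ we find a point with
\[
H_{v,w}(q)=1+4q+4q^2+3q^3+3q^5-q^6 .
\]
These are the first members of a family in which the depth of the tangent cone falls arbitrarily far below its dimension, and the negative coefficients grow exponentially while the multiplicity grows linearly. A second family shows that the conjectures cannot be saved by restricting to Gorenstein Schubert varieties, or even to local complete intersections. In both families the tangent cones are not reduced.

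The method comes from work of A.~Constantinescu and M.~Mateev \cite{CM15}. They treat the degrees of the entries of a matrix as free parameters, and compute the $h$-polynomial of its ideal of maximal minors by a recursion coming from basic double links. We apply this to two-row matrices in which two entries have degree one more than homogeneity allows. The tangent cone of such a determinantal scheme is again standard determinantal, so their recursion computes it. It splits into three pieces, and the two outer ones meet in high codimension. We then cut with a hypersurface whose initial form vanishes on the middle piece only. Lemma \ref{key}, a local counterpart of the recursion in \cite{CM15}, gives the $h$-polynomial of the result (Proposition \ref{prop:T}). The intersection of the outer pieces contributes a high power of $1-q$, which causes the negative coefficients.

In the last section we find these equations on Schubert varieties. The entries of higher degree arise when a rank condition forces a coordinate to equal a product of other coordinates. This device goes back to A.~Zelevinsky's embedding of quiver loci in Schubert varieties \cite{Zel85,LM98}. None of the proofs relies on a computer.

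\section{Preliminaries}

We collect the facts about tangent cones and Schubert varieties that we need, and end the section with the key lemma.

Let $\Bbbk$ be any field, and let $S$ be a standard graded polynomial ring over $\Bbbk$ with homogeneous maximal ideal $\mfm$. Write $\HS_M(q)$ for the Hilbert series of a graded module $M$, and put $[e]=1+q+\dots+q^{e-1}$. If $\mfa\subseteq S$ is a homogeneous ideal, the \emph{$h$-polynomial} $\hp(\mfa)$ of $S/\mfa$ is defined by
\[
\HS_{S/\mfa}(q)=\frac{\hp(\mfa)}{(1-q)^{\dim S/\mfa}} .
\]
Let $\mfb\subseteq\mfa$ be homogeneous ideals with $\operatorname{ht}\mfa=\operatorname{ht}\mfb+1$, and let $f$ be a form of degree $e>0$ that is a non-zero-divisor modulo $\mfb$. The ideal $f\mfa+\mfb$ is a \emph{basic double link} of $\mfa$ (see \cite{KMMNP01}). Since $(f\mfa+\mfb)/\mfb\cong(\mfa/\mfb)(-e)$, we have
\begin{equation}\label{eq:bdl}
\hp(f\mfa+\mfb)=q^e\hp(\mfa)+[e]\hp(\mfb).
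\end{equation}
This identity underlies \cite[Lemma 1.1]{CM15}.

We use two standard facts about non-zero-divisors. First, if forms $\theta_1,\dots,\theta_k$ of positive degree are a regular sequence, then $S$ is free over $\Bbbk[\theta_1,\dots,\theta_k]$. So statements about intersections of ideals, heights and non-zero-divisors carry over from indeterminates to the $\theta_i$; we refer to this as \emph{flatness}. Second, by McCoy's theorem, a polynomial over a commutative ring is a non-zero-divisor as soon as one of its coefficients is.

For $0\ne f\in S$ let $f^*$ be the nonzero homogeneous component of lowest degree. For an ideal $I\subseteq\mfm$ let $I^*=(f^*: 0\neq f\in I)$. Then $S/I^*\cong\gr_\mfm(S/I)$ is the ring of the \emph{tangent cone} at the origin. The following criterion is well known (cf.\ \cite{RV80}).

\begin{lemma}\label{lem:lift}
Let $f_1,\dots,f_r\in\mfm$ be nonzero, and put $d_k=\deg f_k^*$. Suppose that the syzygies of $f_1^*,\dots,f_r^*$ are generated by homogeneous syzygies that lift. Here a syzygy $(s_k)$ of degree $i$ \emph{lifts} if there is a syzygy $(\tilde s_k)$ of $f_1,\dots,f_r$ with $\tilde s_k-s_k\in\mfm^{i-d_k+1}$ for all $k$. Then $(f_1,\dots,f_r)^*=(f_1^*,\dots,f_r^*)$.
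\end{lemma}

\begin{proof}
By linearity, every homogeneous syzygy lifts. Let $0\ne f=\sum c_kf_k$ with $c_k\in\mfm^{i-d_k}$, where $\mfm^j=S$ for $j\le0$. If $i<\deg f^*$, the components of degree $i-d_k$ of the $c_k$ form a syzygy of the $f_k^*$. Subtracting a lift of it, we may replace $i$ by $i+1$. We eventually reach $i=\deg f^*$, and then $f^*\in(f_1^*,\dots,f_r^*)$.
\end{proof}

For a permutation $w$ of $\{1,\dots,n\}$ put
\[
r_w(i,j)=\#\{k\le i: w(k)\le j\},\qquad D(w)=\{(i,j): j<w(i),\ i<w^{-1}(j)\}.
\]
The \emph{essential set} of $w$ consists of the $(i,j)\in D(w)$ such that neither $(i+1,j)$ nor $(i,j+1)$ lies in $D(w)$. We represent a complete flag in $\Bbbk^n$ by the rows of an invertible matrix. The \emph{Schubert variety} $X^w$ is the locus where, for all $i$ and $j$, the upper-left $i\times j$ submatrix has rank at most $r_w(i,j)$. It has codimension $|D(w)|$. The point $e_v$ is given by the permutation matrix with ones at the positions $(i,v(i))$. This is the indexing of \cite{Rob23}. To obtain that of \cite{LY11}, replace $v(i)$ and $w(i)$ by $n+1-v(i)$ and $n+1-w(i)$.

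Let $M^{(v)}$ be the matrix with ones at the positions $(i,v(i))$, independent variables at the positions in $D(v)$, and zeros elsewhere. Let $I_{v,w}$ be generated by the minors of size $r_w(i,j)+1$ of the upper-left $i\times j$ submatrices of $M^{(v)}$, for $(i,j)$ in the essential set of $w$, and let $R_{v,w}$ be the quotient ring. The point $e_v$ lies on $X^w$ exactly when these minors vanish at the origin. In that case a neighbourhood of $e_v$ in $X^w$ is isomorphic to the product of $\operatorname{Spec}R_{v,w}$ and an affine space, with $e_v$ corresponding to the origin; see \cite[Section 3]{Ful92}, \cite[Lemma A.4]{KL79} and \cite[Section 3]{WY08}. Hence the ring of the tangent cone of $X^w$ at $e_v$ is a polynomial ring over
\[
T_{v,w}=\gr_\mfm R_{v,w}.
\]
The two rings have the same $h$-polynomial $H_{v,w}(q)$, the same Castelnuovo--Mumford regularity, and the same difference between dimension and depth.

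To simplify minors we use Schur complements: the minors of size $r+k$ of $\left(\begin{smallmatrix}A&B\\ C&I_k\end{smallmatrix}\right)$ generate the same ideal as the minors of size $r$ of $A-BC$.

When the initial form of $g$ is a non-zero-divisor on a tangent cone, it cuts out the tangent cone of the hypersurface section $g=0$ \cite{VV78}. The key lemma treats the next simplest case.

\begin{lemma}\label{key}
Let $A=S/I$ with $I\subseteq\mfm$, and put $G=\gr_\mfm A$. Let $g\in\mfm^\nu A$ with $\nu\geq1$, let $g_0\in G_\nu$ be its class, and put $\mfk=(0:_Gg_0)$. For $\kappa\in\mfk_i$ choose a representative $\tilde\kappa\in\mfm^iA$, and let $\delta(\kappa)$ be the class of $g\tilde\kappa$ in $(G/g_0G)_{i+\nu+1}$. This defines a $G$-linear map $\delta$. If $\delta$ is injective, then the sequence
\begin{equation}\label{eq:key}
0\longrightarrow\mfk(-\nu-1)\xrightarrow{\ \delta\ }G/g_0G\longrightarrow\gr_\mfm(A/gA)\longrightarrow0
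\end{equation}
is exact, and
\begin{equation}\label{eq:keyHS}
\frac{\HS_{\gr_\mfm(A/gA)}(q)}{1-q}=q^\nu\HS_\mfk(q)+[\nu]\HS_G(q).
\end{equation}
\end{lemma}

\begin{proof}
As $g_0\kappa=0$, we have $g\tilde\kappa\in\mfm^{i+\nu+1}A$. Changing $\tilde\kappa$ by an element of $\mfm^{i+1}A$ changes the class of $g\tilde\kappa$ in $G_{i+\nu+1}$ by an element of $g_0G$. So $\delta$ is well defined. It is linear because sums and products of representatives are representatives.

The kernel of the surjection $G\to\gr_\mfm(A/gA)$ consists in degree $j$ of the classes of the elements $gc\in\mfm^jA$ with $c\in A$. It therefore contains $g_0G$ and, modulo $g_0G$, the image of $\delta$. Conversely, let $gc\in\mfm^jA$. If $j\le\nu$, the class of $gc$ lies in $g_0G$, so assume $j>\nu$. Suppose that $c\in\mfm^iA$ with $i\le j-\nu-2$. Then the class of $c$ in $G_i$ lies in $\mfk$ and is killed by $\delta$. It is thus zero, which means that $c\in\mfm^{i+1}A$. By induction $c\in\mfm^{j-\nu-1}A$. The class $\kappa$ of $c$ in $G_{j-\nu-1}$ lies in $\mfk$, and the class of $gc$ modulo $g_0G$ is $\delta(\kappa)$. This proves exactness.

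Since $g_0G\cong(G/\mfk)(-\nu)$, we obtain
\[
\HS_{\gr_\mfm(A/gA)}=\HS_G-q^\nu(\HS_G-\HS_\mfk)-q^{\nu+1}\HS_\mfk ,
\]
which is \eqref{eq:keyHS}.
\end{proof}

\begin{remark}
Formula \eqref{eq:keyHS} has the same shape as \eqref{eq:bdl}, with the module $\mfk$ in the place of $S/\mfa$. In \cite{CM15} both terms of the recursion come from Cohen--Macaulay rings, so they are nonnegative. Here $\mfk$ may have small depth even when $G$ is Cohen--Macaulay.
\end{remark}

\section{Formulae}

In this section we compute the tangent cone of a nonhomogeneous determinantal scheme (Proposition \ref{prop:G}). We then find the $h$-polynomial of the tangent cone of a hypersurface section (Proposition \ref{prop:T}), and its depth (Proposition \ref{prop:depth}).

Fix $m\ge1$ and positive integers $\alpha,\beta$ with $|\alpha-\beta|\le2$. Let $x,y\in S$ be linear forms, let $a_1,\dots,a_m$ be forms of degree $\alpha$, and let $b_1,\dots,b_m$ be forms of degree $\beta$. We assume:
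\begin{enumerate}
\item[(H1)] $x,y,a_1,\dots,a_m,b_1,\dots,b_m$ is a regular sequence.
\end{enumerate}
Let $u$ and $u'$ be forms of degrees $\alpha-\beta+2$ and $\beta-\alpha+2$, and put
\[
N=\begin{pmatrix}x&u&a_1&\cdots&a_m\\ u'&y&b_1&\cdots&b_m\end{pmatrix},\qquad
N^0=\begin{pmatrix}x&0&a_1&\cdots&a_m\\ 0&y&b_1&\cdots&b_m\end{pmatrix}.
\]
The matrix $N^0$ is homogeneous, with degree matrix
\[
\begin{pmatrix}1&\alpha-\beta+1&\alpha&\cdots&\alpha\\ \beta-\alpha+1&1&\beta&\cdots&\beta\end{pmatrix}.
\]
The degrees of $u$ and $u'$ exceed the corresponding entries by one. Write $I_2(\cdot)$ for the ideal of $2\times2$ minors, and put $L=(a_ib_j-a_jb_i: i<j)$. We also need the ideals
\begin{gather*}
J=I_2(N^0)=(xy,\ xb_i,\ ya_i: 1\le i\le m)+L,\\
J_0=(x,y)+L,\qquad J_x=(y,b_1,\dots,b_m),\qquad J_y=(x,a_1,\dots,a_m).
\end{gather*}
By flatness $L$ has height $m-1$, and $J_0,J_x,J_y$ have height $m+1$. The polynomial $D_m=\hp(L)$ depends only on $m$, $\alpha$ and $\beta$. We have $D_1=1$ and $D_2=[\alpha+\beta]$. The recursion \cite[Lemma 1.1]{CM15}, applied to the upper-left entry of the $2\times m$ degree matrix of $L$, gives
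\begin{equation}\label{eq:D}
D_m=q^\alpha[\beta]^{m-1}+[\alpha]D_{m-1}\qquad(m\ge2).
\end{equation}

\begin{proposition}\label{prop:G}
Assume \textup{(H1)}, and put $G=\gr_\mfm(S/I_2(N))$. Then:
\begin{enumerate}
\item[(i)] $J_x\cap J_y=J+(a_ib_j:1\le i,j\le m)$ and $J=J_0\cap J_x\cap J_y$.
\item[(ii)] $G=S/J$, and this ring is Cohen--Macaulay of dimension $\dim S-m-1$.
\item[(iii)] $\hp(J)=D_m+q[\alpha]^m+q[\beta]^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By flatness we may treat $x,y,a_i,b_i$ as the variables of a polynomial ring. Then $J_x\cap J_y=J_xJ_y$, which gives the first equality. The elements $x$ and $y$ multiply each $a_ib_j$ into $J$. So every element of $J_x\cap J_y$ is congruent modulo $J$ to a polynomial in the $a_i$ and $b_i$ alone. Such a polynomial lies in $J_0$ only if it lies in $L\subseteq J$. Since $J\subseteq J_0$, the second equality follows.

(ii) By (i), $J$ has the expected height $m+1$. Hence the Eagon--Northcott complex of $N^0$ resolves $S/J$ \cite{EN62}. In particular $S/J$ is Cohen--Macaulay, and the syzygies of the minors of $N^0$ are generated by the Laplace relations, one for each choice of a row and three columns. The minors of $N^0$ are the initial forms of those of $N$. Each Laplace relation for $N^0$ lifts to the same relation for $N$, because the entries of $N-N^0$ have higher degree than the degree matrix prescribes. Lemma \ref{lem:lift} now gives $I_2(N)^*=J$.

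(iii) The ideal $J'=y(a_1,\dots,a_m)+L$ is a basic double link of $(a_1,\dots,a_m)$, and $J=xJ_x+J'$ is a basic double link of $J_x$. The required conditions on heights and non-zero-divisors hold by flatness. By \eqref{eq:bdl} we get $\hp(J')=q[\alpha]^m+D_m$ and $\hp(J)=q[\beta]^m+\hp(J')$.
\end{proof}

Now let $p,p'$ be quadratic forms and $p''$ a quartic form. Put
\[
g=px+p'y+p'',\qquad g_0=px+p'y,\qquad T=\gr_\mfm\bigl(S/(I_2(N)+(g))\bigr).
\]
We impose two further conditions:
\begin{enumerate}
\item[(H2)] $p$ is a non-zero-divisor modulo $J_x$, and $p'$ is a non-zero-divisor modulo $J_y$.
\item[(H3)] $Q=pu'a_1^2+p''a_1b_1+p'ub_1^2$ is a non-zero-divisor modulo $J_0$.
\end{enumerate}

\begin{proposition}\label{prop:T}
Assume \textup{(H1)--(H3)}. Then Lemma \ref{key} applies to $A=S/I_2(N)$ and $g$, with $\nu=3$ and $\mfk=(J_x\cap J_y)/J$. The ring $T$ has dimension $\dim S-m-2$, and its $h$-polynomial is
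\begin{equation}\label{eq:H}
H(q)=[4]\,D_m+(q+q^2+q^4)\bigl([\alpha]^m+[\beta]^m\bigr)+q^3(1-q)^{m+1}[\alpha]^m[\beta]^m .
\end{equation}
\end{proposition}

\begin{proof}
The form $g_0$ lies in $J_0$. Modulo $J_x$ it equals $px$, and modulo $J_y$ it equals $p'y$. By (H1) and (H2) it is a non-zero-divisor modulo both of these ideals. Proposition \ref{prop:G}(i) therefore gives
\[
\mfk=(0:_Gg_0)=(J_x\cap J_y)/J .
\]
It also shows that $\mfk$ is generated by the products $a_ib_j$, and that $\mfk$ maps injectively to $S/J_0$.

In $A$ we have $xb_j=u'a_j$ and $ya_i=ub_i$. Hence
\[
g\,a_ib_j=Q_{ij}\quad\text{in }A,\qquad\text{where}\quad Q_{ij}=pu'a_ia_j+p''a_ib_j+p'ub_ib_j .
\]
The form $Q_{ij}$ has degree $\alpha+\beta+4$, so $\delta(a_ib_j)$ is the class of $Q_{ij}$. Since $J+(g_0)\subseteq J_0$, we may project from $G/g_0G$ to $S/J_0$. There $a_ib_j=a_jb_i$ for all $i$ and $j$, and so $a_1b_1Q_{ij}=Q\,a_ib_j$. By linearity,
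\[
a_1b_1\,\delta(\kappa)=Q\,\kappa\quad\text{in }S/J_0,\qquad\text{for every }\kappa\in\mfk .
\]
If $\delta(\kappa)=0$, then (H3) shows that $\kappa$ vanishes in $S/J_0$, and thus $\kappa=0$. So $\delta$ is injective.

Put $d=\dim G$, and consider the exact sequence
\begin{equation}\label{eq:MV}
0\longrightarrow G/\mfk\longrightarrow S/J_x\oplus S/J_y\longrightarrow S/(J_x+J_y)\longrightarrow0 .
\end{equation}
By (H1), $J_x$ and $J_y$ are complete intersections of height $m+1$, and $J_x+J_y$ is one of height $2m+2$. Therefore
\[
(1-q)^d\HS_\mfk=\hp(J)-[\alpha]^m-[\beta]^m+(1-q)^{m+1}[\alpha]^m[\beta]^m .
\]
Substituting in \eqref{eq:keyHS}, we find
\[
(1-q)^{d-1}\HS_T=[4]\hp(J)-q^3\bigl([\alpha]^m+[\beta]^m\bigr)+q^3(1-q)^{m+1}[\alpha]^m[\beta]^m .
\]
By Proposition \ref{prop:G}(iii), this is the right-hand side of \eqref{eq:H}. Its value at $q=1$ is positive, so $\dim T=d-1$.
\end{proof}

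\begin{proposition}\label{prop:depth}
Assume \textup{(H1)--(H3)}. Then:
\begin{enumerate}
\item[(i)] $\dim T-\depth T=m$.
\item[(ii)] The class of $px$ in $T$ is nonzero and is annihilated by $J_x+J_y$. In particular $T$ is not reduced.
\item[(iii)] If $\alpha=\beta=1$, then $\reg T\le5$.
\end{enumerate}
\end{proposition}

\begin{proof}
Again put $d=\dim G=\depth G$. Besides \eqref{eq:key} and \eqref{eq:MV}, we use the exact sequences
\[
0\to\mfk\to G\to G/\mfk\to0,\qquad 0\to(G/\mfk)(-3)\to G\to G/g_0G\to0 .
\]

(i) The middle term of \eqref{eq:MV} has depth $d$, and the last term has depth $d-m-1$. The depth lemma gives $\depth G/\mfk=d-m<d$. The two sequences above then give
\[
\depth\mfk=d-m+1,\qquad\depth G/g_0G=d-m-1 .
\]
Hence $\depth T=d-m-1$ by \eqref{eq:key}, while $\dim T=d-1$.

(ii) By \eqref{eq:key}, the rings $T$ and $G/g_0G$ agree in degree $3$. Suppose that $px=\lambda g_0$ in $G$ for some $\lambda\in\Bbbk$. Reducing modulo $J_y$ gives $\lambda=0$, and reducing modulo $J_x$ then contradicts (H2). So $px\neq0$ in $T$. Now $J_x$ annihilates $x$ in $G$, the ideal $J_y$ annihilates $y$ in $G$, and $px=-p'y$ in $T$. Thus $J_x+J_y$ annihilates $px$, and in particular $(px)^2=0$.

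(iii) By \eqref{eq:D} we have $D_m=1+(m-1)q$. So $G$ is Cohen--Macaulay with $h$-polynomial $1+(m+1)q$, and $\reg G=1$. The ideals in \eqref{eq:MV} are generated by linear forms, so $\reg G/\mfk\le1$. It follows that $\reg\mfk\le2$ and $\reg G/g_0G\le3$. Finally, \eqref{eq:key} gives $\reg T\le\max\{3,\,2+4-1\}=5$.
\end{proof}

\section{Schubert varieties and negative $h$-vectors}

In this section we prove the main result (Theorem \ref{thm:main}) by finding the equations of the previous section on two families of Schubert varieties. We then draw the consequences for the conjectures of Li and Yong, and close with the smallest examples. Permutations are written in one-line notation.

\begin{theorem}\label{thm:main}
Let $\Bbbk$ be any field and let $m\ge1$.
\begin{enumerate}
\item[(i)] Let $n=m+8$ and
\begin{align*}
v&=(m+6,\ 2,\ m+8,\ \ 3,4,\dots,m+2,\ \ m+4,\ m+5,\ 1,\ m+7,\ m+3),\\
w&=(2,\ 1,\ m+4,\ \ 3,4,\dots,m+3,\ \ m+6,\ m+5,\ m+8,\ m+7).
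\end{align*}
Then $e_v\in X^w$, $\reg T_{v,w}\le5$, and
\[
H_{v,w}(q)=1+(m+2)q+(m+2)q^2+(m+1)q^3+\sum_{j=2}^{m+1}(-1)^j\binom{m+1}{j}q^{j+3}.
\]
\item[(ii)] Let $n=2m+9$ and
\begin{align*}
v&=(2m+3,\ 2m+7,\ \ 3,4,\dots,2m+2,\\
&\hspace{3em} 2m+4,\ 2m+9,\ 2m+5,\ 2m+6,\ 1,\ 2m+8,\ 2),\\
w&=(3,2,1,\ \ 5,4,\ \ 7,6,\ \dots,\ 2m+9,2m+8).
\end{align*}
Then $X^w$ is a local complete intersection, $e_v\in X^w$, and $H_{v,w}(q)$ is given by \eqref{eq:H} with $\alpha=4$ and $\beta=2$. It has degree $5m+4$ and leading coefficient $(-1)^{m+1}$.
\end{enumerate}
In both cases $T_{v,w}$ is not reduced, and $\dim T_{v,w}-\depth T_{v,w}=m$.
\end{theorem}

\begin{proof}
In both cases $M^{(v)}$ contains two $2\times2$ matrices of variables: a matrix $Y$ with rows $Y_1,Y_2$, and a matrix $Z$ with columns $Z_1,Z_2$. We put $W=YZ$, so that $W_{ij}=Y_iZ_j$. We first write down the equations in each case, and then check (H2) and (H3) for both at once.

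\medskip
\noindent\emph{Step 1: The equations in case} (i). The diagram $D(w)$ consists of $(1,1)$, the cells $(3,j)$ with $3\le j\le m+3$, and the cells $(m+5,m+5)$ and $(m+7,m+7)$. The essential set is
\[
(1,1),\quad(3,m+3),\quad(m+5,m+5),\quad(m+7,m+7),
\]
with ranks $0$, $2$, $m+4$ and $m+6$. In block form,
\[
M^{(v)}=\begin{pmatrix}
z&e&a&x&Y_1&1&0&0\\
f&1&0&0&0&0&0&0\\
y&0&b&z'&Y_2&0&e'&1\\
r&0&I_m&0&0&0&0&0\\
Z_1&0&0&Z_2&I_2&0&0&0\\
1&0&0&0&0&0&0&0\\
0&0&0&f'&0&0&1&0\\
0&0&0&1&0&0&0&0
\end{pmatrix}.
\]
Here $a$ and $b$ are rows of $m$ variables, $r$ is a column of $m$ variables, and the other lowercase letters are single variables.

The first essential cell gives $z=0$. The last one gives the determinant of size $m+7$, which equals $\pm(z'-W_{22}-e'f')$. We eliminate $z$ and $z'$, and let $S$ be the polynomial ring in the remaining variables. Put
\[
\varphi=-ef,\qquad\psi=W_{22}+e'f',\qquad\rho=br,\qquad\rho'=ar .
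\]
Taking Schur complements, the second essential cell gives the ideal $I_2(N)$ with $u=\varphi$ and $u'=\psi$. The third gives
\begin{equation}\label{eq:F}
F=\det\begin{pmatrix}\varphi-\rho'-W_{11}&x-W_{12}\\ y-\rho-W_{21}&\psi-W_{22}\end{pmatrix}.
\end{equation}
Thus $R_{v,w}\cong S/(I_2(N)+(F))$. Here $\alpha=\beta=1$, and (H1) is clear.

\medskip
\noindent\emph{Step 2: The equations in case} (ii).  The diagram $D(w)$ consists of $(1,1)$, $(1,2)$, $(2,1)$ and the cells $(k,k)$ for $k=4,6,\dots,2m+8$. So the preimage of $X^w$ in $\mathrm{GL}_n$ is defined by three entries and $m+3$ leading principal minors. The number of these equations is $|D(w)|$, and hence $X^w$ is a local complete intersection. In block form,
\[
M^{(v)}=\begin{pmatrix}
z_1&z_2&U_1&1&0&0&0&0&0\\
z_3&x_0&U_2&0&e&Y_1&1&0&0\\
V_1&V_2&I_{2m}&0&0&0&0&0&0\\
f&c&0&0&1&0&0&0&0\\
y&z'&0&0&0&Y_2&0&e'&1\\
Z_1&Z_2&0&0&0&I_2&0&0&0\\
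1&0&0&0&0&0&0&0&0\\
0&f'&0&0&0&0&0&1&0\\
0&1&0&0&0&0&0&0&0
\end{pmatrix}.
\]
Here $U_1,U_2$ are the rows of a $2\times2m$ matrix of variables $U$, and $V_1,V_2$ are the columns of a $2m\times2$ matrix of variables $V$. For $1\le j\le m$, let $P^{(j)}$ be the product of the first $2j$ columns of $U$ with the first $2j$ rows of $V$.

The three entries give $z_1=z_2=z_3=0$. The minor of size $2m+8$ is $\pm(z'-W_{22}-e'f')$. We eliminate $z_1,z_2,z_3,z'$, replace the coordinate $x_0$ by
\[
x=x_0-P^{(m)}_{22}-ec,
\]
and let $S$ be the resulting polynomial ring. These changes fix the origin. Put
\begin{gather*}
\varphi=-P^{(m)}_{21}-ef,\qquad\psi=W_{22}+e'f',\qquad\rho=\rho'=0,\\
b_j=P^{(j)}_{11},\qquad a_j=\det P^{(j)}-\bigl(P^{(m)}_{22}+ec\bigr)b_j .
\end{gather*}
For $1\le j\le m$, the minor of size $2j+2$ is
\[
\det\left(\begin{pmatrix}0&0\\0&x_0\end{pmatrix}-P^{(j)}\right)=\det P^{(j)}-x_0b_j=a_j-xb_j .
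\]
Up to sign, the minor of size $2m+4$ is $xy-\varphi\psi$, and the minor of size $2m+6$ is the polynomial $F$ of \eqref{eq:F}. Take $\alpha=4$, $\beta=2$, $u=\varphi\psi$ and $u'=1$. As $u'=1$, the ideal $I_2(N)$ is generated by the minors that involve the first column, namely $xy-\varphi\psi$ and the $xb_j-a_j$. So again $R_{v,w}\cong S/(I_2(N)+(F))$.

We check (H1). The $a_j$ and $b_j$ do not involve $x$ or $y$, and they generate the same ideal as the $2m$ forms $P^{(j)}_{11}$ and $\det P^{(j)}$. It suffices to show that the common zero set of these forms, in the $8m$-dimensional space of pairs $(U,V)$, has dimension at most $6m$. Write $P^{(j)}=P^{(j-1)}+U^{(j)}V^{(j)}$, where $P^{(0)}=0$ and $U^{(j)},V^{(j)}$ are $2\times2$ blocks. Fix values for the earlier blocks. Then $P^{(j)}_{11}$ and $\det P^{(j)}$ are polynomials in the eight entries of $U^{(j)}$ and $V^{(j)}$, with components of top degree
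\[
\bigl(U^{(j)}V^{(j)}\bigr)_{11}\qquad\text{and}\qquad\det U^{(j)}\det V^{(j)} .
\]
These two forms are coprime. Hence the two polynomials are coprime, and their zero set has dimension at most $6$. The bound follows by induction on $j$.

\medskip
\noindent\emph{Step 3: The hypersurface.} In both cases all the equations vanish at the origin, so $e_v\in X^w$. Also $xy-\varphi\psi\in I_2(N)$, so we may replace $F$ by $g=F+xy-\varphi\psi$. Expanding \eqref{eq:F} gives $g=px+p'y+p''$, where
\[
p=\rho+W_{21},\qquad p'=W_{12},\qquad p''=-\varphi W_{22}-(\rho'+W_{11})e'f'-W_{12}(\rho+W_{21}).
\]
These are forms of degrees $2$, $2$ and $4$.

The ten variables $Y_{ij},Z_{ij},e',f'$ do not occur in $a_i$, $b_i$, $\varphi$, $\rho$ or $\rho'$. So $S/J_x$, $S/J_y$ and $S/J_0$ are polynomial rings in these ten variables, over suitable coefficient rings. As polynomials in them, $p$ and $p'$ each have a coefficient equal to $1$. This gives (H2).

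For (H3), consider the coefficient of the monomial $e'f'Y_{11}Z_{11}$ in
\[
Q=pu'a_1^2+p''a_1b_1+p'ub_1^2 .
\]
The first summand does not involve the row $Y_1$, and the last does not involve the column $Z_1$. In $p''$ the monomial occurs only in the term $-W_{11}e'f'$. So the coefficient is $-a_1b_1$. For indeterminates $a_i,b_i$ the ideal $L$ is prime and does not contain $a_1b_1$. By flatness, $a_1b_1$ is therefore a non-zero-divisor modulo $J_0$. This gives (H3).

\medskip
\noindent\emph{Step 4: Conclusion.} We have $T_{v,w}\cong T$, and Propositions \ref{prop:T} and \ref{prop:depth} apply. They give the statements on depth, reducedness and regularity.

In case (i) we have $D_m=1+(m-1)q$, and \eqref{eq:H} reads
\[
[4]\bigl(1+(m-1)q\bigr)+2(q+q^2+q^4)+q^3(1-q)^{m+1}.
\]
This expands to the stated polynomial.

In case (ii), induction on \eqref{eq:D} gives $\deg D_m\le3m-1$. So the first two summands of \eqref{eq:H} have degree at most $3m+4$. The third has degree $5m+4$ and leading coefficient $(-1)^{m+1}$.
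\end{proof}

\begin{corollary}\label{cor:false}
Over every field, the conjectures \textup{(A)}, \textup{(B)} and \textup{(C)} are false. They remain false for Schubert varieties that are local complete intersections.
\end{corollary}

\begin{proof}
In both families (A) fails for all $m\geq1$. Statement (B) fails in the first family for all $m\ge2$, and in the second for all even $m$. The variety $X^w$ is smooth at $e_w$, so $H_{w,w}=1$. Comparing $e_w$ with $e_v$ shows that (C) fails whenever (B) does.
\end{proof}

\begin{remark}
In the first family the multiplicity is $H_{v,w}(1)=4m+6$, whereas the negative coefficients add up to $-(2^m-m-1)$. Moreover $\deg H_{v,w}=m+4$, while the regularity of the tangent cone is at most $5$. Thus the equality $\reg T_{v,w}=\deg H_{v,w}$, which would follow from (A) and is conjectured in \cite{Yon22}, also fails, by an arbitrarily large amount.
\end{remark}

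We make no claim that our examples are the smallest possible. They also leave open the most singular point of $X^w$, the one fixed by the Borel subgroup.

\begin{question}
Do (A) and (B) hold for $v=(n,n-1,\dots,1)$? What is the least $n$ for which each of them fails at some point?
\end{question}

We finish with the first members of the two families.

\begin{example}
In the first family, $m=1$ gives
\[
v=(7,2,9,3,5,6,1,8,4),\qquad w=(2,1,5,3,4,7,6,9,8),
\]
and the $h$-vector is $(1,3,3,2,0,1)$. The ideal of the tangent cone is
\[
(xy,\ xb_1,\ ya_1,\ px+p'y,\ Q).
\]
It has height $3$, but the nonzero class of $px$ is annihilated by the four variables $x,y,a_1,b_1$. So there is an embedded component. For $m=2$ we get
\[
v=(8,2,10,3,4,6,7,1,9,5),\qquad w=(2,1,6,3,4,5,8,7,10,9),
\]
with $h$-vector $(1,4,4,3,0,3,-1)$. In the indexing of \cite{LY11}, this is the point $(3,9,1,8,7,5,4,10,2,6)$ on the Schubert variety of $(9,10,5,8,7,6,3,4,1,2)$.

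In the second family, $m=1$ gives a local complete intersection in the flag variety of $\Bbbk^{11}$, with $h$-vector $(1,3,5,5,4,2,1,0,0,1)$. For $m=2$ we get
\[
v=(7,11,3,4,5,6,8,13,9,10,1,12,2),\qquad w=(3,2,1,5,4,7,6,9,8,11,10,13,12),
\]
and the $h$-vector is
\[
(1,\ 4,\ 9,\ 13,\ 15,\ 14,\ 11,\ 7,\ 3,\ 4,\ 3,\ 1,\ 1,\ -1,\ -1).
\]
\end{example}

\end{document}
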